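\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-focusing polyhedral approximations]
{Non-focusing polyhedral approximations \\ of Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polyhedral Finsler space is called non-focusing if its shortest paths are locally unique. Burago and Ivanov asked which smooth Finsler manifolds are limits of such spaces. We prove that every closed Finsler manifold with Anosov geodesic flow, in any dimension, is a bi-Lipschitz limit of non-focusing polyhedral metrics, and that every smooth limit is free of conjugate points. In particular, every closed negatively curved manifold carries a polyhedral Finsler metric whose universal cover is uniquely geodesic. For Riemannian manifolds of negative cosectional curvature the simplices can be chosen Euclidean, so that the approximating metrics are locally CAT(0). We also show that uniqueness of geodesics does not pass to limits.
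\end{abstract}

\maketitle

\section{Preliminaries and discussion}

This paper is about approximating smooth manifolds by polyhedra with locally unique geodesics. For polyhedra made of Euclidean simplices, local uniqueness amounts to nonpositive curvature. Burago and Ivanov \cite{BI} studied the same property for simplices taken from normed spaces, and suggested that limits of such polyhedra might provide a Finsler counterpart of CAT(0) geometry. They asked which smooth manifolds occur as limits \cite[Problem~5]{BI}, and whether limits have unique geodesics \cite[Problem~2]{BI}. We answer the first question except in a borderline case, and the second one in the negative.

We recall the terminology. A \textit{Finsler PL space} is a locally finite complex of convex polyhedra in normed spaces, with faces identified by affine isometries, equipped with its length metric. The norms are $C^1$ and strictly convex. A \textit{geodesic} is a locally shortest curve. By a \textit{Finsler manifold} we mean a manifold of dimension $n\ge2$ with a smooth reversible metric $F$ whose norms are quadratically convex: the Hessian $g_v$ of $\frac12F^2$ is positive definite at every tangent vector $v\ne0$.

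\begin{definition}
A Finsler PL space is \textit{non-focusing at a point} if any two points sufficiently close to it are joined by exactly one shortest path. It is \textit{non-focusing} if this holds at all points. A closed Finsler manifold $M$ is \textit{approximable} if for every $\ep>0$ it is $(1+\ep)$-bi-Lipschitz homeomorphic to a non-focusing Finsler PL space.
\end{definition}

We use two results of Burago and Ivanov.
\begin{itemize}
\item[(S)] Every geodesic in a Finsler PL space is a broken line. It is strictly shorter than all sufficiently $C^0$-close curves with the same endpoints, apart from its own reparameterizations \cite[Section~2]{BI}.
\item[(G)] In a complete simply connected non-focusing Finsler PL space, any two points are joined by exactly one geodesic \cite[Theorem~1.2]{BI}.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{t:main}
Every closed Finsler manifold with Anosov geodesic flow is approximable. The norms on the approximating simplices can be chosen smooth, quadratically convex, and arbitrarily $C^\infty$-close to the norms of nearby tangent spaces.
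\end{theorem}

This applies to all closed manifolds of negative sectional or flag curvature, including the complex and quaternionic hyperbolic ones. It also applies to Gulliver's Anosov metrics \cite{Gu}, which have regions of positive curvature. So approximability is not a curvature bound. There is, however, a necessary condition.

\begin{theorem}\label{t:converse}
An approximable Finsler manifold has no conjugate points.
\end{theorem}

By a theorem of Ruggiero \cite{Ru}, the $C^2$-interior of the set of Riemannian metrics without conjugate points on a closed manifold is the set of Anosov metrics. Hence \emph{the $C^2$-interior of the set of approximable Riemannian metrics consists exactly of the Anosov ones}. We do not settle the remaining case of metrics that have no conjugate points but are not Anosov.

Burago and Ivanov also raised the version of their question for Euclidean simplices. Following Petrunin \cite{Pe}, say that a Riemannian manifold has \textit{negative cosectional curvature} if, at every point, minus its curvature tensor lies in the interior of the convex cone spanned by the tensors $\omega\otimes\omega$, where $\omega$ runs over decomposable 2-forms. The interior is taken in the space of algebraic curvature tensors. For $n\le3$ this just means negative sectional curvature. In every dimension it holds if the sectional curvature is negative and sufficiently pinched.

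\begin{theorem}\label{t:euclid}
Every closed Riemannian manifold of negative cosectional curvature is a bi-Lipschitz limit of locally CAT(0) polyhedra made of Euclidean simplices.
\end{theorem}

The closest earlier results are these. It is shown in \cite{BI} that small pieces of Finsler surfaces can be approximated, using the saddle embeddings of \cite{BI11}. Charney, Davis and Moussong \cite{CDM} constructed nonpositively curved piecewise Euclidean metrics on real hyperbolic manifolds, from convex polyhedral hypersurfaces in Minkowski space. Some locally symmetric manifolds of higher rank have no such metrics \cite{DOZ}. Petrunin \cite{Pe} introduced cosectional curvature to study polyhedral approximation with a \emph{lower} curvature bound. Local criteria for Busemann convexity of normed complexes were given by Haettel, Hoda and Petyt \cite{HHP}. Among smooth Finsler metrics that stronger property is very rigid \cite{IL}.

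Our proof borrows two ideas from these works. As in \cite{BI11}, conjugate points are excluded by the sign of an extrinsic Gauss-type expression, rather than by curvature. As in \cite{CDM} and \cite{Pe}, the correct sign at the singular faces comes from convex piecewise linear functions. The main new step is a correction of the norms which lets a single triangulation serve all directions at once.

The Anosov property enters through a differential inequality. Along a geodesic with velocity $v$, a prime denotes the covariant derivative of the Chern connection with reference vector $v$, and $R$ denotes the Jacobi operator; see \cite{BCS}. We identify symmetric forms and operators by means of $g_v$.

\begin{definition}
A \textit{defocusing field} over an open set $\Omega\subset M$ is a smooth family of symmetric bilinear forms $U_v$ on $T_xM$, where $x\in\Omega$ and $0\ne v\in T_xM$, with the following properties: $U_{\lambda v}=\lambda U_v$ for all real $\lambda\ne0$, $U_v(v,\cdot)=0$, and
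$$
U'+U^2+R<0
$$
on the $g_v$-orthogonal complement $v^\perp$ of $v$.
\end{definition}

\begin{theorem}\label{t:local}
Let $M$ be a closed Finsler manifold with a defocusing field over an open set $\Omega$, and let $C\subset\Omega$ be compact. Then $M$ is a bi-Lipschitz limit of Finsler PL metrics that are non-focusing at all points of $C$. Their norms are as in Theorem~\ref{t:main}.
\end{theorem}

Theorem \ref{t:main} follows from this and a standard fact.

\begin{observation}
If the geodesic flow of a closed Finsler manifold $M$ is Anosov, then there is a defocusing field over $M$.
\end{observation}

\begin{proof}
The stable and unstable subspaces are Lagrangian and transverse to the vertical ones \cite{Kl,PP}. So they are graphs of continuous fields $U^s$, $U^u$ of symmetric operators on $v^\perp$, which satisfy $U'+U^2+R=0$ along geodesics. The difference $U^u-U^s$ is invertible, and $U^u_{-v}=-U^s_v$. The average $U=\frac12(U^s+U^u)$ is therefore odd in $v$, and
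$$
U'+U^2+R=-\tfrac14(U^u-U^s)^2<0 .
$$
Mollifying in flow boxes, approximate $U$ together with $U'$ by a smooth field. Then take its odd part.
\end{proof}

Theorem \ref{t:local} also gives a negative answer to \cite[Problem~2]{BI}.

\begin{observation}
The closed round hemisphere is a bi-Lipschitz limit of simply connected non-focusing Finsler PL spaces whose norms tend to Euclidean ones in $C^\infty$. Thus such limits need not have unique geodesics.
\end{observation}

\begin{proof}
Fix a spherical cap of radius $r<\pi/2$ and a number $\lambda\in(1,\pi/2r)$. For a unit vector $v$ near the cap, let $\tau(v)$ be the signed time since its geodesic was closest to the center. The field $U=-\lambda\tan\lambda\tau$ is defocusing near the cap, since $U'+U^2+1=1-\lambda^2$.

The spaces provided by the proof of Theorem \ref{t:local} are polyhedra inscribed in an embedded copy of the sphere, on which the height is a linear coordinate. Cut them by the hyperplane bounding the cap. The resulting discs converge to the cap in the bi-Lipschitz sense, and they are non-focusing at interior points.

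At a boundary point, the tangent cone is a chain of convex sectors. A shortest path in it is a broken line with one vertex on each ray separating its endpoints, and its length is a convex function of these vertices. Suppose two shortest paths with common endpoints start differently. Then the length of the first link is strictly convex along the linear interpolation between them, so their average is shorter. Hence the discs are non-focusing. Finally, let $r\to\pi/2$. Opposite boundary points of the hemisphere are joined by a continuum of shortest paths.
\end{proof}

Several questions remain.

\begin{problem}
Is every closed Finsler manifold without conjugate points approximable? Locally symmetric manifolds of higher rank are a natural test case.
\end{problem}

\begin{problem}
Must a Riemannian limit of locally CAT(0) Euclidean polyhedra have nonpositive cosectional curvature?
\end{problem}

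\begin{problem}
Does every word hyperbolic group act properly and cocompactly on a simply connected non-focusing Finsler PL space?
\end{problem}

By Theorem \ref{t:main}, the last question has a positive answer for fundamental groups of closed negatively curved manifolds. For Euclidean simplices the answer in general is negative \cite{OAI}.

\medskip

In Section \ref{s:cones} we give a sufficient condition for a polyhedral Finsler cone to have unique geodesics. Section \ref{s:triang} constructs triangulations that carry many convex functions. In Section \ref{s:metrics} we put norms on their simplices and prove Theorems \ref{t:local} and \ref{t:euclid}. Theorem \ref{t:converse} is proved in Section \ref{s:limits}.

\section{Unique geodesics in cones}\label{s:cones}

We start with a second variation formula. The symmetric product of vectors $v$ and $w$ is written as $vw$, so that symmetric bilinear forms are linear functions on $\Sym^2$.

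Let $\Lambda$ be a smooth even 2-homogeneous function on an open cone in $\R^D$; it need not be convex. Let $M\subset\R^D$ be a submanifold whose nonzero tangent vectors lie in this cone. Suppose that on these vectors $\Lambda=\frac12F^2$ for a Finsler metric $F$ on $M$.

Fix $0\ne v\in T_xM$, and let $\Lambda''$ be the Hessian of $\Lambda$ at $v$. It restricts to $g_v$ on $T_xM$. So every vector $\xi\in\R^D$ splits as $\xi^\top+\xi^\perp$, where $\xi^\top\in T_xM$ and $\xi^\perp$ is $\Lambda''$-orthogonal to $T_xM$. Let $\II\colon\Sym^2T_xM\to\R^D$ be the $\perp$-component of the second derivative of a local parameterization of $M$. Put
\begin{equation}\label{e:ZK}
Z_v(B,B')=-\Lambda''(\II B,\II B'),\qquad
K_v(w)=Z_v(v^2,w^2)-Z_v(vw,vw).
\end{equation}

\begin{lemma}\label{l:gauss}
Let $\gamma_s\colon[a,b]\to M$ be a variation of a geodesic $\gamma=\gamma_0$. Put $v=\dot\gamma$, $W=\partial_s\gamma_s$ and $P=d_v\Lambda$, where all derivatives are taken in $\R^D$. Then at $s=0$
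$$
\frac{d^2}{ds^2}\int_a^b\Lambda(\dot\gamma_s)\,dt
=\int_a^b\Big(g_v(\dot W^\top,\dot W^\top)+K_v(W)\Big)dt
+P(\partial_s^2\gamma_s)\Big|_a^b .
$$
In particular, if $K\ge0$ everywhere, then $M$ has no conjugate points.
\end{lemma}

\begin{proof}
After integration by parts, the left-hand side equals
$$
\int_a^b\big(\Lambda''(\dot W,\dot W)-\dot P(\partial_s^2\gamma_s)\big)dt
+P(\partial_s^2\gamma_s)\Big|_a^b .
$$
The Euler--Lagrange equation says that $\dot P=\Lambda''(\ddot\gamma,\cdot)$ vanishes on the tangent space. Thus $\ddot\gamma=\II(v^2)$. Also $(\partial_s^2\gamma_s)^\perp=\II(W^2)$ and $\dot W^\perp=\II(vW)$. This gives the formula.

The vector $\dot W^\top$ differs from $W'$ by a linear function of $W$. So it cannot vanish identically if $W(a)=0$ and $W\not\equiv0$. Hence for $K\ge0$ the index form is positive definite on every geodesic segment.
\end{proof}

Now let $u$ be a piecewise linear map from a triangulated domain in $\R^n$ to a vector space. A \textit{wall} is a common facet of two cells $\sigma$ and $\sigma'$. If $\nu$ is its unit conormal pointing into $\sigma'$, then $du_{\sigma'}-du_\sigma=j\otimes\nu$. The vector $j$ does not depend on the order of the two cells, and we call it the \textit{jump} of $u$ across the wall. For instance, convex functions have nonnegative jumps.

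\begin{theorem}\label{t:cone}
Let $u\colon\R^n\to\R^k$ be linear on each cone of a complete simplicial fan, and let $\mathcal A$ be the convex hull of the linear maps $du_\sigma$. Let $\Lambda$ be a smooth even 2-homogeneous function defined near the points $(v,Av)$, where $v\ne0$ and $A\in\mathcal A$. Assume that for all such $v$ and $A$:
\begin{enumerate}
\item the function $w\mapsto\Lambda(w,Aw)$ is half the square of a quadratically convex norm;
\item $\Lambda''(j^\perp,\tilde\jmath^\perp)\le0$ for any two jumps $j,\tilde\jmath$ of $u$, distinct or not. Here $\Lambda''$ is taken at $(v,Av)$, and $j^\perp$ is the component of $(0,j)$ that is $\Lambda''$-orthogonal to the graph of $A$.
\end{enumerate}
Give each cone $\sigma$ the norm $F$ with $\frac12F(v)^2=\Lambda(v,du_\sigma v)$. Then in the resulting Finsler PL space any two points are joined by only one geodesic.
\end{theorem}

\begin{proof}
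Let $u_\ep$ be the convolution of $u$ with a nonnegative mollifier supported in the ball of radius $\ep$. Then $du_\ep\in\mathcal A$ everywhere. So $\frac12F_\ep(y,v)^2=\Lambda(v,d_yu_\ep(v))$ defines a complete Finsler metric on $\R^n$, namely the one induced on the graph of $u_\ep$. Its second derivative is a sum over the walls,
$$
D^2u_\ep=\sum_a m_a\,j_a\otimes\nu_a\otimes\nu_a,\qquad m_a=m_a(y)\ge0 .
$$
Substituting this in \eqref{e:ZK} yields
$$
K_v(w)=-\tfrac12\sum_{a,b}m_am_b\,\Lambda''(j_a^\perp,j_b^\perp)\,
\big((\nu_a\wedge\nu_b)(v,w)\big)^2\ge0 .
$$
By Lemma \ref{l:gauss}, $F_\ep$ has no conjugate points. Its exponential maps are therefore coverings of $\R^n$, and any two points are joined by only one $F_\ep$-geodesic.

To pass to the limit, let $E_\ep$ and $E$ be the energies of curves $[0,1]\to\R^n$ with respect to $F_\ep$ and $F$. Suppose that $y$ lies in the relative interior of a cone $\tau$ of the fan, of any dimension, and that $v$ is tangent to $\tau$. Then
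\begin{equation}\label{e:tangent}
du_\ep(v)=du(v)\quad\text{on a fixed neighborhood of $y$, for all small $\ep$.}
\end{equation}
It follows that $E_\ep(\gamma)\to E(\gamma)$ for every broken line $\gamma$.

We claim that $\liminf E_\ep(c_\ep)\ge E(c)$ whenever $c_\ep\to c$ uniformly. We may assume that the energies are bounded. Let $\ell_\ep(t)$ be the $F_\ep$-length of $c_\ep|_{[0,t]}$. After passing to a subsequence, $\ell_\ep$ converges to a function $\ell$, uniformly and weakly in $H^1$.

For almost every $t$, the velocity $v=\dot c(t)$ exists and is tangent to the cone containing $c(t)$ in its relative interior. If $v\ne0$, let $P$ be the differential of $\sqrt{2\Lambda}$ at $(v,du(v))$, and put $f_\ep(y)=P(y,u_\ep(y))$. By \eqref{e:tangent}, at every point $y$ near $c(t)$ the covector $df_\ep$ is the differential of the norm $F_\ep(y,\cdot)$ at $v$. So $f_\ep$ is 1-Lipschitz for $F_\ep$ there. Letting $\ep\to0$, we obtain
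$$
\ell(t+\delta)-\ell(t)\ge\delta F(v)+o(\delta)\qquad\text{as }\delta\to0+ .
$$
Thus $\dot\ell\ge F(\dot c)$ almost everywhere, and $\liminf E_\ep(c_\ep)\ge\frac12\int\dot\ell^2\ge E(c)$. This proves the claim.

Let $\gamma$ be a constant speed geodesic of $F$. By (S), it is the only minimizer of $E$ in a small closed $C^0$-ball of curves with the same endpoints. By the above, minimizers of $E_\ep$ in this ball converge to $\gamma$. For small $\ep$ they lie in the interior of the ball, so they are $F_\ep$-geodesics. Two distinct $F$-geodesics with common endpoints would therefore produce two such $F_\ep$-geodesics, a contradiction.
\end{proof}

\section{Triangulations}\label{s:triang}

Let $M\subset\R^D$ be a closed $n$-dimensional submanifold, and let $h>0$ be small. From now on, the constants in $O(\cdot)$ and the positive constants denoted by $\delta$ are independent of $h$ and of the point in question.

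For $x\in M$, let $y=y_x\colon\R^D\to T_xM$ be the orthogonal projection, with origin at $x$. We call it the \textit{chart at $x$}. A triangulation is \textit{uniform} if all edges and heights of its simplices lie between $\delta h$ and $O(h)$. The first lemma describes a protected Delaunay triangulation, as in \cite{BDG}.

\begin{lemma}\label{l:coarse}
There is a uniform simplicial complex $M_h\subset\R^D$, with vertices on $M$, which the nearest point projection maps homeomorphically onto $M$. For every $x\in M$, the part of $M_h$ within distance $10h$ of $x$ is a graph over $T_xM$ with slope $O(h)$. In this chart, the piecewise linear function that equals $\frac12|y|^2$ at the vertices has all jumps at least $\delta h$.
\end{lemma}

\begin{proof}
Take a maximal $h$-separated subset of $M$, and move its points along $M$, one at a time, by at most $h/4$. Work in the chart at the point being moved. Consider the previously placed points within distance $100h$, together with all proper affine subspaces and all hyperspheres that they determine. The number of these is bounded. By a volume count, the new position can be chosen at distance at least $\delta h$ from all of them.

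By induction on the number of points, any $n+1$ points of diameter at most $50h$ now span a simplex of volume at least $\delta h^n$. For any $n+2$ such points, the determinant with rows $(1,y,|y|^2)$ has absolute value at least $\delta h^{n+2}$. Equivalently, each of them has power at least $\delta h^2$ in absolute value with respect to the sphere through the others.

Changing to the chart at another point at distance $O(h)$ alters the mutual distances by $O(h^3)$. So these estimates, and the signs of the powers, persist in all nearby charts. Hence the Delaunay triangulations of our set in different charts agree on overlaps. Their simplices, taken as straight simplices in $\R^D$, form the complex $M_h$. The estimate on the powers gives the estimate on the jumps.

Uniformity implies that $M_h$ is locally a graph with slope $O(h)$. So its projection to $M$ is a surjective local homeomorphism. It is injective because two points with the same image are $O(h^2)$-close, and hence lie in one such graph.
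\end{proof}

We write $If$ for the function on $M_h$ that is affine on simplices and agrees with $f$ at the vertices. For other quadratic forms $G$, the interpolant of $G(y,y)$ need not be convex. The next lemma repairs this after a subdivision.

\begin{lemma}\label{l:fine}
Let $G_1,\dots,G_m$ be Riemannian metrics on $M$. There are a uniform subdivision $M_h'$ of $M_h$ and functions $\beta_i=O(h^2)$, affine on its simplices, with the following property. In the chart at any $x\in M$, the function
\begin{equation}\label{e:phi}
\varphi_i=I\big(\tfrac12G_i|_x(y,y)\big)+\beta_i
\end{equation}
has jumps at least $\delta h$ across all walls of $M_h'$ within distance $5h$ of $x$.
\end{lemma}

\begin{proof}
Let $G_0$ be the metric induced from $\R^D$. Choose $\mu>0$ so that all the metrics $G_i-\mu G_0$ are positive definite, and fix $i$. To each edge of $M_h$ assign its squared length with respect to $G_i-\mu G_0$, measured in the chart at one of its endpoints. On a simplex with barycentric coordinates $b_r$ and assigned numbers $a_{rs}$, put
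$$
Q=-\tfrac12\sum_{r<s}a_{rs}b_rb_s .
$$
In the chart at a nearby point $x$, let $Q_x=\frac12(G_i-\mu G_0)|_x(y,y)$. Then $Q=Q_x-IQ_x$, up to an error $O(h^3)$ in the coefficients. In particular, the functions $h^{-2}Q$ lie in a fixed compact set of strictly convex quadratic functions on the standard simplex.

Consider the grid of points with barycentric coordinates in $\frac1N\mathbb Z$. Let $Q_N$ be the largest convex function not exceeding $Q$ on the grid. Its restriction to a face depends only on the data on that face, so $Q_N$ is continuous on $M_h$. We claim that in barycentric coordinates
\begin{equation}\label{e:grad}
|dQ_N-dQ|=O(h^2/N),
\end{equation}
with a constant independent of $N$.

Let $l$ be the affine function that equals $Q_N$ on a full-dimensional domain of linearity. This domain is the convex hull of the grid points where $Q=l$. For two such points $p,p'$, rounding gives grid points $\bar p,\bar p'$ with $\bar p+\bar p'=p+p'$ and $|\bar p-\bar p'|=O(1/N)$. Since $Q\ge l$ on the grid, we have $Q(p)+Q(p')\le Q(\bar p)+Q(\bar p')$. This forces $|p-p'|=O(1/N)$.

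Next, for every $s$ one of these points $p$ has $b_s(p)>0$. Then $p+(e_r-e_s)/N$ is a grid point for every $r$, where $e_r$ are the vertices of the simplex. So the derivative of $Q-l$ in the direction $e_r-e_s$ is at least $-O(h^2/N)$ at $p$, and hence on the whole domain. As $r$ and $s$ are arbitrary, \eqref{e:grad} follows.

Cut the standard simplex by all hyperplanes spanned by grid points, and take the barycentric subdivision. This pattern is invariant under permutations of the vertices, and every $Q_N$ is affine on its simplices. It carries an invariant piecewise linear function $H$ with positive jumps across all interior walls. Indeed, start with the sum of the distances to the hyperplanes. Perform the barycentric subdivision as a sequence of stellar ones, slightly lowering the value at each new vertex. Then average over permutations.

By invariance, copies of the pattern and of $H$ fit together on $M_h$. This defines $M_h'$, and we put $\beta_i=Q_N+\eta h^2H$. Then
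$$
\varphi_i=\mu\, I\big(\tfrac12|y|^2\big)+(IQ_x+Q_N)+\eta h^2H .
$$
Inside a simplex of $M_h$ the first two terms are convex, and the last has jumps at least $\delta h$, with $\delta$ depending on $N$ and $\eta$.

Across a wall of $M_h$, the first term has jump at least $\mu\delta h$ by Lemma \ref{l:coarse}. By \eqref{e:grad}, the differential of the second term is within $O(h/N+h^2)$ of the continuous form $dQ_x$. So the first term dominates if we fix $N$ large, and then $\eta$ small, independently of $h$.
\end{proof}

\section{Construction of the metrics}\label{s:metrics}

Let $M$ be as in Theorem \ref{t:local}. To simplify the notation we assume that $\Omega=M$; the general case is treated at the end of the proof. The first step turns the defocusing field into positivity of the Gauss expression \eqref{e:ZK}. Embeddings of this type go back to \cite{BI93,BI11}, where the ambient function is a norm. Here we do not need it to be convex.

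\begin{lemma}\label{l:embed}
There are an embedding $M\subset\R^D$ and a smooth even 2-homogeneous function $\LL$, defined near the nonzero tangent vectors of $M$, such that:
\begin{enumerate}
\item the map $TM\setminus0\to\R^D$ is an embedding;
\item $\LL=\frac12F^2$ on its image $\Sigma$;
\item the form $K_v$ defined by $\LL$ satisfies $K_v(w)>0$ whenever $w$ is not proportional to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose any embedding of $M$ with the map given by all monomials of degrees $1$, $2$ and $3$. Linear functions on $\R^D$ then realize arbitrary first and second derivatives at one point of $M$. They also realize arbitrary first derivatives at two distinct points. The former property makes $TM\setminus0\to\R^D$ an immersion, and the latter makes it injective. Since it is homogeneous and $M$ is compact, (1) follows.

Let $\pi$ be the nearest point projection onto $\Sigma$ from a conical neighborhood. Choose covectors $P_v\in(\R^D)^*$, smooth in $v\in\Sigma$ and with $P_{\lambda v}=\lambda P_v$, so that the function $S=P_v|_M$ satisfies
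$$
dS=g_v(v,\cdot),\qquad \nabla^2S=U_v
$$
at the base point of $v$. The Hessian is that of the Chern connection with reference vector $v$.

On $T_v\Sigma$, the covector $P_v$ equals the differential of $\frac12F^2$. For vertical vectors this is the first equation. On horizontal vectors both vanish, because $U_v(v,\cdot)=0$. Therefore the function
$$
\LL(w)=\tfrac12F(\pi w)^2+P_{\pi w}(w-\pi w)
$$
satisfies (2), and $d_v\LL=P_v$ for $v\in\Sigma$.

Now compare Lemma \ref{l:gauss} with the intrinsic second variation formula \cite[Chapter~5]{BCS}. The latter has integrand $|W'|^2-g_v(RW,W)$ and boundary term $g_v(v,\nabla_WW)$. In Lemma \ref{l:gauss}, the boundary term is $g_v(v,\nabla_WW)+U(W,W)$. Since the formulas agree on every interval,
\begin{align*}
|\dot W^\top|^2+K_v(W)&=|W'|^2-g_v(RW,W)-\big(U(W,W)\big)'\\
&=|W'-UW|^2-g_v\big((U'+U^2+R)W,W\big).
\end{align*}
Minimizing both sides over the value of $W'$ gives $K=-(U'+U^2+R)$, which proves (3).
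\end{proof}

We would like the form $Z_v$ to be a positive combination of products of positive definite forms, because such a combination is positive on jumps of convex functions. This can be achieved up to a term that does not affect $K_v$.

\begin{lemma}\label{l:algebra}
There are Riemannian metrics $G_1,\dots,G_m$ on $M$ and smooth functions $z_{ik}=z_{ki}\ge0$ on the projectivized tangent bundle, with $\sum z_{ik}>0$, such that the following holds. If $Z^*_v=\sum z_{ik}(v)\,G_i\otimes G_k$, then the trilinear form
$$
T_v(w,w',w'')=(Z_v^*-Z_v)(vw,w'w'')
$$
is symmetric.
\end{lemma}

\begin{proof}
First fix $v\in T_xM$. The quadratic form $K=K_v$ has kernel $\R v$ and is positive definite on $v^\perp$. For $\theta>0$ put $G=\theta^2\alpha^2+K$, where $\alpha$ is the covector with $\alpha(v)=1$ and kernel $v^\perp$.

Decompose $\Sym^2T_xM=\R v^2\oplus v\cdot v^\perp\oplus\Sym^2v^\perp$. Let $Z^1$ be the symmetric form that agrees with $Z_v$ on pairs from $(v\cdot v^\perp)\times\Sym^2v^\perp$, and has all other blocks zero. Put
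$$
Z^*=\theta^{-2}\,G\otimes G+Z^1 .
$$
For $w,w',w''\in v^\perp$, the difference $\Delta=Z^*-Z_v$ satisfies
$$
\Delta(vw,w'w'')=0,\qquad
\Delta(v^2,ww')-\Delta(vw,vw')=K(w,w')-K(w,w')=0 .
$$
The other identities required for $T_v$ to be symmetric follow from the symmetry of $\Delta$.

Take a $G$-orthonormal basis consisting of $v/\theta$ and a $K$-orthonormal basis of $v^\perp$. In this basis $\theta^2Z^*=\tr\otimes\tr+O(\theta)$. Choose a basis $G_1,G_2,\dots$ of the space of quadratic forms on $\R^n$, consisting of positive definite forms whose sum is $\tr$. In the expansion of $\tr\otimes\tr$ in the products $G_i\otimes G_k$, all coefficients equal~$1$. Hence for small $\theta$ all coefficients of $Z^*$ are positive.

Symmetry of $T_v$ is an affine condition on $Z^*$, of constant rank, and it depends only on the line $\R v$. So our solution extends to a smooth solution for nearby lines. Extend the forms $G_i$ to Riemannian metrics on $M$; the coefficients remain positive nearby. Finitely many such local solutions, combined by a partition of unity, prove the lemma.
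\end{proof}

Apply Lemmas \ref{l:coarse} and \ref{l:fine} to this embedding and these metrics. We write $G=(G_1,\dots,G_m)$, $\beta=(\beta_1,\dots,\beta_m)$ and $z(a,a')=\sum z_{ik}a_ia'_k$. Let $I'$ denote interpolation at the vertices of $M_h'$.

The function $\LL$ already induces norms on the simplices, but their cones may be focusing. We now define a correction. Let $0\ne v\in T_xM$, and let $w$ be a vector tangent to a simplex of $M'_h$. Using the chart $y=y_x$ and the values of $G$, $z$, $Z$, $T$ at $(x,v)$, put
\begin{gather*}
q=I\big(\tfrac12y^2\big),\qquad \varphi=Gq+\beta,\qquad
\psi=I\big(\tfrac16T(y,y,y)\big)+I'\big(z(G(vy),\beta)\big),\\
c(x,v;w)=\tfrac12Z\big(dq(w),dq(w)\big)
-\tfrac12z\big(d\varphi(w),d\varphi(w)\big)+d\psi(w).
\end{gather*}
Here $q$ takes values in $\Sym^2T_xM$, and $\varphi$ is the map \eqref{e:phi}.

The first term of $c$ cancels the uncontrolled contribution of the interpolation. The second replaces it by one of the right sign. The third is negligible in Theorem~\ref{t:cone}, but it makes $c$ essentially independent of $x$, as the next lemma shows.

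In what follows, estimates for functions of a tangent vector hold on unit vectors, together with derivatives of any fixed order.

\begin{lemma}\label{l:shift}
Let $\sigma$ be a simplex of $M'_h$ at distance $O(h)$ from $x_0\in M$. For $w$ tangent to $\sigma$, put $v=dy_{x_0}(w)$. Suppose that $x=x(w)\in M$ and $\bar v=\bar v(w)\in T_xM$ satisfy $x=x_0+O(h)$ and $\bar v=v+O(h)$. Then
$$
c(x,\bar v;w)=c(x_0,v;w)+O(h^3).
$$
\end{lemma}

\begin{proof}
Every term of $c$ is $O(h^2)$, and depends smoothly on $\bar v$, on the projection to $T_xM$, and on the coefficients $G,z,Z,T$. Replacing all of these by their values at $(x_0,v)$ costs $O(h^3)$. What remains is the change of origin $y\mapsto y-y_1$, where $y_1=y_{x_0}(x)$. We check that it does not change $c$ at all.

Put $B=dq(w)$. Since $I$ reproduces affine functions, $B$ turns into $B-vy_1$, and $d\varphi(w)=GB+d\beta(w)$ decreases by $G(vy_1)$. Recall that $z(G\,\cdot,G\,\cdot)=Z^*$. So the sum of the first two terms of $c$ increases by
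\begin{multline*}
(Z^*-Z)(vy_1,B)-\tfrac12(Z^*-Z)(vy_1,vy_1)+z\big(G(vy_1),d\beta(w)\big)\\
=T(y_1,B)-\tfrac12T(y_1,y_1,v)+z\big(G(vy_1),d\beta(w)\big).
\end{multline*}
Since $T$ is symmetric, the function $\psi$ changes by
$$
-T(y_1,q)+\tfrac12T(y_1,y_1,y)-z\big(G(vy_1),\beta\big)+\text{const}.
$$
Its derivative along $w$ cancels the previous expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
A vector $w\ne0$ tangent to a simplex of $M'_h$ makes an angle $O(h)$ with nearby tangent spaces of $M$. So $\pi(w)=(x,\bar v)\in\Sigma$ is defined, and $x$ is at distance $O(h)$ from the simplex. Put
$$
L_h(w)=\LL(w)+c(x,\bar v;w).
$$
This function is smooth, even and 2-homogeneous. It involves only $w$ and derivatives of continuous piecewise linear functions along $w$, so its values agree on common faces. It is $O(h)$-close to $\frac12F^2$ on nearby tangent spaces. Thus $\sqrt{2L_h}$ makes $M_h'$ a Finsler PL space with norms as required, and the projection to $M$ is $(1+O(h))$-bi-Lipschitz.

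It remains to show that the tangent cone at every vertex $p$ of $M_h'$ has unique geodesics. This suffices, since the open stars of the vertices cover $M_h'$.

Let $x_0\in M$ be the point nearest to $p$. Work in the chart at $x_0$, and take $q,\varphi,\psi$ with base point $x_0$. By Lemma \ref{l:shift}, on the star of $p$ we have
\begin{equation}\label{e:local}
L_h(w)=\LL(w)+c(x_0,v;w)+O(h^3),\qquad v=dy(w).
\end{equation}
Near $x_0$, the manifold $M$ is the graph of a map $y\mapsto J(\frac12y^2)+O(|y|^3)$, where $J$ is linear. So $M_h$ is the graph of $Jq+\chi$, where $\chi=O(h^3)$ is piecewise linear. Hence
$$
\LL(w)=\LL\big(v+J\,dq(v)\big)+d_v\LL\big(d\chi(v)\big)+O(h^3).
$$
Introduce the function
$$
\Lambda_0(v,B,a)=\LL(v+JB)+\tfrac12Z_v(B,B)-\tfrac12z_v(a,a).
$$
Then \eqref{e:local} becomes
\begin{equation}\label{e:three}
L_h=\Lambda_0\big(v,dq(v),d\varphi(v)\big)+d\psi_v(v)+e(v).
\end{equation}
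Here $\psi_v=\psi+d_v\LL(\chi)$ is a piecewise linear function of size $O(h^3)$, which depends smoothly on the parameter $v$. The remainder $e=O(h^3)$ is given simplex by simplex, and its values agree on common faces.

We bring the last two terms to the form required by Theorem \ref{t:cone}. Let $p_1,\dots,p_k$ be the neighbors of $p$; their number is bounded. Let $b$ be the map from the star to $\R^k$ given by the corresponding barycentric coordinates, and put $s=h^2db(v)$, so that $s=O(h)$. Expanding $\psi_v$ in these coordinates gives
$$
d\psi_v(v)=h\,C(v)\cdot s,
$$
where $C$ is odd, 1-homogeneous and $O(1)$.

For each simplex containing $p$, the map $v\mapsto s/h$ is a uniformly bi-Lipschitz isomorphism from its tangent space onto a coordinate subspace of $\R^k$. Let $\rho$ be a smooth function with compact support in $(0,\infty)$ and $\rho(1)=1$. Then $h^{-3}\rho(|v|)e(v)$ defines a function $f$ on the union of these subspaces, which is smooth on each of them. It extends to $\R^k$ by inclusion--exclusion:
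$$
\tilde f=\sum_\tau\ \sum_{\tau'\subset\tau}(-1)^{|\tau|-|\tau'|}f\circ\mathrm{pr}_{\tau'} .
$$
Here $\tau$ runs over the sets of neighbors that span a simplex with $p$, including the empty set, and $\mathrm{pr}_{\tau'}$ is the coordinate projection. Indeed, the inner sum vanishes when a coordinate indexed by $\tau$ is zero, and M\"obius inversion shows that $\tilde f=f$ on each subspace. The function $\tilde f$ is even and has bounded derivatives.

Thus $L_h=\Lambda(v,du(v))$, where $u=(q,\varphi,h^2b)$ and
$$
\Lambda(v,B,a,s)=\Lambda_0(v,B,a)+h\,C(v)\cdot s+h^3|v|^2\tilde f\big(s/(h|v|)\big).
$$
We regard $u-u(p)$ as a piecewise linear map on the tangent cone at $p$. Its differentials and its jumps are $O(h)$. So at all points relevant to Theorem \ref{t:cone}, the Hessian of $\Lambda$ is within $O(h)$ of the Hessian of $\Lambda_0$ at $(v,0,0)$. The graphs of the maps $A\in\mathcal A$ are $O(h)$-close to the subspace $T_{x_0}M$. In particular, condition (1) of that theorem holds for small $h$.

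To check condition (2), take two vectors $(0,B,a,s)$ and $(0,B',a',s')$. Project them to the orthogonal complement of $T_{x_0}M$ with respect to the Hessian of $\Lambda_0$ at $(v,0,0)$. By \eqref{e:ZK}, the value of this Hessian on the projections is
$$
-Z_v(B,B')+Z_v(B,B')-z_v(a,a')=-z_v(a,a').
$$
If the two vectors are jumps $j,\tilde\jmath$ of $u$, then all components of $a$ and $a'$ are at least $\delta h$, by Lemma \ref{l:fine}. Therefore
$$
\Lambda''(j^\perp,\tilde\jmath^\perp)\le-\delta^2h^2\sum z_{ik}+O(h^3)<0
$$
for small $h$. By Theorem \ref{t:cone}, the cone at $p$ has unique geodesics.

For general $\Omega$, choose a compact neighborhood $C'\subset\Omega$ of $C$. Multiply $U$ by a cutoff function that is supported in $\Omega$ and equals $1$ near $C'$. Then $\LL$ is defined as before, and $K_v$ is positive over $C'$. Apply Lemma \ref{l:algebra} over $C'$. Finally, multiply $c(x,\bar v;w)$ by a cutoff function of $x$ that is supported in $C'$ and equals $1$ near $C$. At vertices near $C$ the argument is unchanged.
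\end{proof}

\begin{proof}[Proof of Theorem \ref{t:euclid}]
Embed $M$ isometrically in $\R^D$ by Nash's theorem, and put $\LL(w)=\frac12|w|^2$. The form $Z$ now depends only on the point $x$. By the Gauss equation, the expression $K_v(w)$ in \eqref{e:ZK} is the biquadratic form of minus the curvature tensor.

The formula for $K$ defines a surjective linear map from symmetric forms on $\Sym^2T_xM$ to algebraic curvature tensors. Its kernel consists of the totally symmetric 4-tensors. For covectors $\alpha$ and $\alpha'$, it takes the symmetrized product of $\alpha^2$ and $\alpha'^2$ to a positive multiple of $(\alpha\wedge\alpha')\otimes(\alpha\wedge\alpha')$.

Consider the convex cone spanned by symmetrized products of positive definite forms. It is open, by the argument with a basis of positive forms used in Lemma \ref{l:algebra}. Its image is an open convex cone whose closure contains all the tensors $\omega\otimes\omega$ with $\omega$ decomposable. By our hypothesis, this image contains minus the curvature tensor.

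So, using a partition of unity as before, we find metrics $G_i$ and functions $z_{ik}\ge0$ \emph{on $M$}, with $\sum z_{ik}>0$, such that $Z^*-Z$ is totally symmetric. Then $T_v$ is linear in $v$, and $c(x,dy_x(w);w)$ is a quadratic form in $w$.

Give each edge $w$ of $M_h'$ the squared length
$$
|w|^2+2c(x,dy_x(w);w),
$$
where $x\in M$ is the point nearest to its midpoint. For small $h$, these lengths define Euclidean simplices, and the projection to $M$ is $(1+O(h))$-bi-Lipschitz.

A quadratic form on a simplex of a uniform triangulation is controlled by its values on the edges. Hence Lemma \ref{l:shift} shows that \eqref{e:local} holds on every star, with $L_h$ equal to half the new Euclidean form. The rest of the previous proof used only \eqref{e:local}. So all tangent cones have unique geodesics, and for Euclidean polyhedra this means that the space is locally CAT(0) \cite[Theorem~II.5.4]{BH}.
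\end{proof}

\section{Limits}\label{s:limits}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Let $d$ be the distance on the universal cover $\tilde M$. Let $d_k$ be the lifts of non-focusing PL metrics whose bi-Lipschitz constants with respect to $d$ tend to $1$. By (G), each $d_k$ has unique geodesics. Since the space is proper, they depend continuously on their endpoints.

Fix $p\in\tilde M$, and choose $r>0$ so that $3r$ is less than the injectivity radius at $p$. For a point $x$ with $d(p,x)\ge2r$, take the point at $d_k$-distance $r$ from $p$ on the $d_k$-geodesic from $p$ to $x$. Let $\xi_k(x)$ be the direction of this point as seen from $p$ in the smooth metric. For large $k$, this defines a continuous map $\xi_k$ to the unit sphere of $T_p\tilde M$.

Limits of $d_k$-geodesics are shortest paths for $d$. So on the metric sphere of radius $2r$ about $p$, the maps $\xi_k$ converge uniformly to the radial projection. Hence they have degree $\pm1$ there for large $k$.

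Given $\rho>2r$, choose a compact domain $\mathcal D$ with smooth boundary that contains the ball of radius $\rho$ about $p$. Its boundary is homologous to the small sphere within the domain of $\xi_k$. Hence $\xi_k|_{\partial\mathcal D}$ has degree $\pm1$, and in particular it is surjective.

For any unit vector $\xi$, pick $x_k\in\partial\mathcal D$ with $\xi_k(x_k)=\xi$. A subsequence of the $d_k$-geodesics from $p$ to $x_k$ converges to a shortest path of length at least $\rho$, and this path passes through $\exp_p(r\xi)$. Thus the geodesic with initial velocity $\xi$ minimizes up to time $\rho$. Since $p$, $\xi$ and $\rho$ are arbitrary, all geodesics in $\tilde M$ are minimizing, and there are no conjugate points.
\end{proof}

\end{document}
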